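\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{setup}[proposition]{Setup}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\SPAN}{\mathbf{Span}_2}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathbf{Cat}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\FUN}{\mathbf{Fun}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Grid}{\operatorname{Grid}}
\newcommand{\Kan}{\operatorname{Kan}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eq}{\mathrm{eq}}
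\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\colim}{colim}

\title{Six functor formalisms via relative Kan extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmeli, Kapon and Nissan proved that a functor on $\Span(C,E)$ with invertible norm maps along two classes $P$ and $I$ of truncated morphisms extends uniquely to the $(\infty,2)$-category $\SPAN(C,E)^P_I$. From this they deduced a conjecture of Mann on six-functor formalisms. We give a short proof of their theorem and of its lax symmetric monoidal form, under the same hypotheses.

A coend formula for the mapping categories separates $P$ from $I$, and one relative Kan extension raises the truncation level. The proof uses no internal category theory and no earlier existence or uniqueness theorem for six-functor formalisms.
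\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Background}

The $\infty$-categorical treatment of the six operations goes back to Liu--Zheng \cite{LZ} and Gaitsgory--Rozenblyum \cite{GR}. In Mann's formulation \cite{Mann}, one fixes an $\infty$-category $C$ with finite products and a class $E$ of morphisms that are to have exceptional pushforwards. The operations $f^*$, $e_!$ and $\otimes$ then form a lax symmetric monoidal functor
\[
D\colon\Span(C,E)\to\Cat,
\]
called a $3$-functor formalism. The other three operations are their right adjoints.

In examples one also has adjunctions $i_!\dashv i^*$ for $i$ in a class $I$ of \'etale morphisms, and $p^*\dashv p_!$ for $p$ in a class $P$ of proper morphisms. Such adjunctions are built into the $(\infty,2)$-category $\SPAN(C,E)^P_I$ of iterated spans \cite{Hau,CLL2}. There a $2$-morphism from $a\leftarrow k\to b$ to $a\leftarrow k'\to b$ is a span
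\[
k\xleftarrow{\ p\ }w\xrightarrow{\ i\ }k',\qquad p\in P,\quad i\in I,
\]
over $a$ and $b$. When every morphism of $E$ has the form $p\circ i$, Cnossen--Lenz--Linskens \cite{CLL2} characterize this $(\infty,2)$-category by a universal property under $C^{\op}$. Under a similar hypothesis, Dauser--Kuijper \cite{DK} prove a uniqueness theorem for $D$.

For truncated morphisms the adjunctions can be read off from $D$ itself, with no factorization hypothesis. As in the theory of ambidexterity of Hopkins--Lurie \cite{HL}, an adjunction for the diagonal of $i$ provides a candidate unit $\id\to i^*i_!$, and one asks whether it is a unit. This leads to the $D$-\'etale morphisms, and dually to the $D$-proper ones \cite{Sch,HM}. Mann conjectured that $D$ always extends uniquely to the iterated spans formed from these two classes. Carmeli, Kapon and Nissan \cite{CKN} proved the conjecture.

\subsection{Main results}

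We give a new proof of the two theorems of \cite{CKN} that imply the conjecture. As there, a \emph{span quadruple} $(C,E,P,I)$ consists of an $\infty$-category $C$ and wide subcategories $P,I\subset E\subset C$ that are stable under base change, such that $P$ and $I$ are left cancellable and consist of truncated morphisms. No uniform bound on the truncation level is assumed. A functor on $\Span(C,E)$ is \emph{$(P,I)$-adjointed} if the candidate units for $I$ are units and the candidate counits for $P$ are counits (Definition~\ref{def:adjointed}).

\begin{main}[{\cite[Theorem A]{CKN}}]\label{thm:A}
For every span quadruple $(C,E,P,I)$ and every $(\infty,2)$-category $\bK$, restriction
\[
\FUN(\SPAN(C,E)^P_I,\bK)\to\FUN(\Span(C,E),\bK)
\]
is an equivalence onto the full sub-$(\infty,2)$-category of $(P,I)$-adjointed functors.
\end{main}

\begin{main}[{\cite[Theorem B]{CKN}}]\label{thm:B}
Suppose in addition that $C$ has finite products and that $\bK$ is symmetric monoidal. Then restriction
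\[
\Fun^{\mathrm{lax}\text{-}\otimes}(\SPAN(C,E)^P_I,\bK)\to\Fun^{\mathrm{lax}\text{-}\otimes}(\Span(C,E),\bK)
\]
is an equivalence onto the full subcategory of lax symmetric monoidal functors whose underlying functor is $(P,I)$-adjointed.
\end{main}

Mann's conjecture is Corollary~\ref{cor:Mann}. Both theorems follow formally from a statement about the functors
\[
h_a\colon\Span(C,E)\to\Cat,\qquad b\mapsto\SPAN(C,E)^P_I(a,b).
\]

\begin{main}[{\cite[\S2.4]{CKN}}]\label{thm:C}
Let $(C,E,P,I)$ be a span quadruple. For every $a\in C$ and every $(P,I)$-adjointed functor $G\colon\Span(C,E)\to\Cat$, evaluation at $\id_a$ is an equivalence
\[
\Nat(h_a,G)\xrightarrow{\ \sim\ }G(a).
\]
\end{main}

\subsection{Outline of the proof}

The idea of reducing Theorem~\ref{thm:A} to Theorem~\ref{thm:C} is the recognition principle of \cite[Theorem 2.18]{CLL2}, adapted to this setting in \cite[\S2]{CKN}. The difficulty lies in Theorem~\ref{thm:C}.

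In \cite{CKN} it is deduced from a freeness theorem internal to a topos. That proof develops internal monoidal categories, operads, envelopes and $2$-categories with lax transformations. It also draws on the one-sided universal property of span $2$-categories \cite{Mac,Ste} and on the uniqueness theorem of \cite{DK}. We use none of this, and we do not reprove the results of \cite{CKN} over general topoi. Our argument has two steps, both in ordinary $\infty$-category theory.

\subsubsection*{Separating $P$ from $I$}

We show that composition of spans is an equivalence
\[
\int^{c\in\Span(C,I)}\SPAN(C,I)_I(a,c)\times\SPAN(C,E)^P(c,b)\ \simeq\ \SPAN(C,E)^P_I(a,b).
\]
Together with duality, this reduces Theorem~\ref{thm:C} to the case where $E=I$ and $P$ is trivial. The formula holds because both sides are glued from the same grids of pullback squares. That a span category is glued from such grids is due to Liu--Zheng \cite[Theorem 1.4.26]{LZ} and Raptis--Steimle \cite[Theorem 1.1]{RS}; see also Juran \cite{Jur}. We include a short proof. A related splitting of the abstract free object as a tensor product appears in \cite[\S3.8]{CKN}.

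\subsubsection*{Raising the truncation level}

Suppose that $E=I$ consists of $n$-truncated morphisms, and let $J\subset I$ consist of the $(n-1)$-truncated ones. Let $h'\subset h_a$ be the subfunctor in which maps of spans must lie in $J$. The cartesian unstraightenings of $h'$ and $h_a$ contain a common full subcategory $\cA$, the spans whose right leg lies in $J$, and they have the same morphisms out of $\cA$. We show that adjointedness of $G$ forces every transformation $h'\to G$ to be a relative left Kan extension from $\cA$. The same Kan extension then produces its unique extension to $h_a$, with all coherences.

Induction on the truncation level by Kan extensions was introduced by Harpaz \cite{Har} for higher semiadditivity. It was carried over to parametrized categories in \cite{CLL1}, following an approach of Yanovski. Our second step is inspired by these arguments. The difference is that we Kan extend relative to $\Span(C,I)^{\op}$, so that compatibility with the given pushforwards of $G$ is automatic.

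\subsection{Linear overview}

Section~\ref{sec:reduction} recalls the definitions and reduces Theorem~\ref{thm:A} to Theorem~\ref{thm:C}. Section~\ref{sec:coend} establishes the coend formula. Section~\ref{sec:C} contains the Kan extension argument and the proof of Theorem~\ref{thm:C}. Section~\ref{sec:main} deduces Theorems~\ref{thm:A} and~\ref{thm:B} and Mann's conjecture.

\subsection{Conventions}

From now on we drop the prefix $\infty$ and speak of categories and $2$-categories. We choose a universe in which $C$ and $\bK$ are small.
\begin{itemize}
\item $\An$ and $\Cat$ are the categories of spaces and of categories, and $\CAT$ is the $2$-category of categories. We put $N_n\cD=\Map([n],\cD)$.
\item $\bK(a,b)$ is a mapping category, $\FUN$ is the $2$-category of $2$-functors, and $\Nat$ is a mapping category in $\FUN(-,\CAT)$. A $2$-functor is fully faithful if it induces equivalences on mapping categories.
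\item We use straightening, coends and the $2$-categorical Yoneda lemma freely \cite{HTT,GHN,Hin,AHM}.
\end{itemize}

\section{Reduction to mapping categories.}\label{sec:reduction}

In this section, we fix notation, recall adjointedness, and show that Theorem~\ref{thm:C} implies Theorem~\ref{thm:A} (Proposition~\ref{prop:recognition}).

\subsection{Span $2$-categories}

\begin{setup}\label{setup}
Let $(C,E,P,I)$ be a span quadruple. Put $S=\Span(C,E)$, and let $\bS=\SPAN(C,E)^P_I$ be the $2$-category of \cite[Construction 4.12]{CLL2}. We use the following descriptions.
\begin{enumerate}
\item[(a)] A morphism $b\xleftarrow{f}c\xrightarrow{e}b'$ of $S$ is the composite $e_!f^*$ of a \emph{backward} morphism $f^*$ and a \emph{forward} morphism $e_!$. In the span category of any adequate triple, the backward and forward morphisms are the left and right classes of an orthogonal factorization system \cite[Proposition 4.9]{HHLN}.
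\item[(b)] The underlying category of $\bS$ is $S$. We write $j\colon S\to\bS$ for the inclusion.
\item[(c)] The category $\bS(a,b)$ is itself a span category. Its objects are the spans $a\leftarrow k\to b$ with right leg in $E$, which we denote by their apex $k$. Its backward and forward morphisms are given by the maps of spans lying in $P$ and in $I$, respectively. Composition in $\bS$ is by fibre product.
\item[(d)] Shrinking $E$, $P$ or $I$ gives a sub-$2$-category. Reversing the $2$-morphisms exchanges $P$ and $I$.
\end{enumerate}
We write $\eq$ for the class of equivalences, and omit it as a decoration of $\SPAN$.
\end{setup}

Let $I_n\subset I$ consist of the $n$-truncated morphisms. It is again wide, stable under base change and left cancellable. We have $I_{-2}=\eq$, and for $n\geq-1$ the diagonal of a morphism in $I_n$ lies in $I_{n-1}$.

\begin{lemma}\label{lem:cancel}
Let $n\geq-1$, and let $l\to m\to b$ be morphisms of $C$. If $m\to b$ lies in $I_n$ and the composite lies in $I_{n-1}$, then $l\to m$ lies in $I_{n-1}$.
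\end{lemma}
\begin{proof}
Factor it as $l\to l\times_bm\to m$. The first map is a base change of the diagonal of $m\to b$, and the second is a base change of $l\to b$.
\end{proof}

\subsection{Adjointed functors}

Let $F\colon S\to\bK$ be a functor to a $2$-category. We keep the notation $f^*$ and $e_!$ for the images under $F$. Let $g\colon u\to v$ be a morphism of $E$ whose diagonal $\Delta=\Delta_g\colon u\to u\times_vu$ lies in $I$, and let $\pi_1,\pi_2$ be the projections. The counit of an adjunction $\Delta_!\dashv\Delta^*$ gives a $2$-morphism
\begin{equation}\label{eq:eta}
\eta_g\colon\ \id\simeq\pi_{1!}\Delta_!\Delta^*\pi_2^*\longrightarrow\pi_{1!}\pi_2^*\simeq g^*g_!.
\end{equation}

\begin{definition}[{\cite[\S2.1]{CKN}}]\label{def:adjointed}
For $i\in I_{-2}$ the morphisms $i_!$ and $i^*$ are mutually inverse, hence adjoint. We call $F$ \emph{$I$-left adjointed} if, successively for $n=-1,0,1,\dots$ and for all $i\in I_n$, the $2$-morphism $\eta_i$ formed from the adjunction for $\Delta_i\in I_{n-1}$ is the unit of an adjunction $i_!\dashv i^*$.

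We call $F$ \emph{$P$-right adjointed} if it is $P$-left adjointed as a functor to $\bK^{\mathrm{co}}$, and \emph{$(P,I)$-adjointed} if both conditions hold.
\end{definition}

For an equivalence, \eqref{eq:eta} returns the unit we started with, so $\eta_i$ does not depend on $n$. In \cite{CKN} the condition is stated in an equivalent form: $i^*$ has a left adjoint $i_\sharp$, and the norm map $i_\sharp\to i_!$, which is the mate of $\eta_i$, is invertible. Note that for an $I$-left adjointed functor, $\eta_g$ is defined whenever $g\in E$ and $\Delta_g\in I$, even if $g\notin I$.

\begin{lemma}\label{lem:adjointed}
Let $g$ range over the morphisms of $E$ with $\Delta_g\in I$.
\begin{enumerate}
\item[(1)] If $F$ is $(P,I)$-adjointed and $H$ is a $2$-functor, then $HF$ is $(P,I)$-adjointed and $H$ preserves $\eta_g$.
\item[(2)] The functor $j$ is $(P,I)$-adjointed, and its $2$-morphism $\eta_g$ is the map of spans $\Delta_g\colon u\to u\times_vu$.
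\end{enumerate}
\end{lemma}
\begin{proof}
By duality it suffices to treat $I$. Part (1) follows by induction, since $2$-functors preserve adjunctions.

For (2), let $i\colon u\to v$ lie in $I$. The maps of spans $\Delta_i\colon\id_u\to i^*i_!$ and $i\colon i_!i^*\to\id_v$ are the unit and counit of an adjunction in $\bS$: the triangle identities are $\pi_1\Delta_i\simeq\id\simeq\pi_2\Delta_i$ in $C_{/v}$. If we insert this counit for $i=\Delta_g$ into \eqref{eq:eta}, we obtain the map of spans $\Delta_g$. By induction on the truncation level, $\eta_i$ is therefore the unit $\Delta_i$ for all $i\in I$, and the formula for $\eta_g$ follows.
\end{proof}

\subsection{The recognition principle}

\begin{proposition}\label{prop:recognition}
If Theorem~\ref{thm:C} holds for a span quadruple, then so does Theorem~\ref{thm:A}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:adjointed}, every functor restricted from $\bS$ is adjointed.

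First let $\bK=\CAT$. Restriction $j^*$ preserves colimits and tensors with categories, so it has a right adjoint $j_*$ satisfying $\Nat(j^*H,G)\simeq\Nat(H,j_*G)$. By the Yoneda lemma, $(j_*G)(a)\simeq\Nat(h_a,G)$, and the counit $j^*j_*G\to G$ is evaluation at the identities. By hypothesis the counit is invertible when $G$ is adjointed, so every adjointed functor lies in the image of $j^*$. Taking $G=j^*H$, a triangle identity shows that $j^*$ inverts the unit $H\to j_*j^*H$. Since $j$ is essentially surjective, $j^*$ is conservative. So the unit is invertible and $j^*$ is fully faithful.

For general $\bK$, use the Yoneda embedding $\bK\subset\widehat{\bK}=\FUN(\bK^{\op},\CAT)$. Apply $\FUN(\bK^{\op},-)$ to the previous case. We find that $\FUN(\bS,\widehat{\bK})\to\FUN(S,\widehat{\bK})$ is fully faithful, and that its image consists of the functors which are adjointed after evaluation at each object of $\bK$. By Lemma~\ref{lem:adjointed}(1), this includes every adjointed $F\colon S\to\bK$. The extension of such an $F$ lands in $\bK$, because $j$ is essentially surjective.
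\end{proof}

\section{A coend formula for the mapping categories.}\label{sec:coend}

In this section, we express $\bS(a,b)$ through mapping categories that involve only one of the two classes (Proposition~\ref{prop:coend}). Truncatedness plays no role here.

\subsection{Grids}

Let $\cD$ be a category with an orthogonal factorization system $(L,R)$. Let
\[
\Grid(\cD)_{m,n}\subset\Map([m]\times[n],\cD)
\]
be the space of functors that send the first direction to $L$ and the second to $R$. For a bisimplicial space $W$, put
\[
|W|=\int^{m,n}W_{m,n}\times[m]\times[n]\in\Cat.
\]
The following facts are known; see \cite[\S3]{Jur} for (1), and \cite{LZ,RS} for (2).

\begin{lemma}\label{lem:grid}
Let $\cD$ be as above.
\begin{enumerate}
\item[(1)] Restriction to the sides $\{0\}\times[n]$ and $[m]\times\{n\}$ is an equivalence $\Grid(\cD)_{m,n}\simeq N_nR\times_{\cD^\simeq}N_mL$.
\item[(2)] The canonical functor $\pi\colon|\Grid(\cD)|\to\cD$ is an equivalence.
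\end{enumerate}
\end{lemma}
\begin{proof}
(1) The Segal conditions reduce us to $m=n=1$. Completing the two given sides to a square amounts to an $(L,R)$-factorization of their composite, and this is unique.

(2) The objects of $\cD$ exhaust the objects on both sides. So it suffices to show that, for $x\in\cD$, the functor $\Map(x,\pi(-))$ is corepresented by $x$ via $\id_x$.

A functor $M\colon|W|\to\An$ gives a bisimplicial space $Z\to W$ whose fibre over $w\in W_{m,n}$ is $\lim_{[m]\times[n]}Mw\simeq M(w(0,0))$. This identifies $\Fun(|W|,\An)$ with the category of maps $Z\to W$ that are left fibrations in each variable. Indeed, for representable $W$ this is straightening over $[m]$ and over $[n]$, and by descent both sides take colimits in $W$ to limits. The functor $\Map(x,\pi(-))$ corresponds to $\Grid(\cD_{x/})\to\Grid(\cD)$.

Let $L_x\subset\cD_{x/}$ be the full subcategory on the morphisms $x\to y$ in $L$, and consider
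\[
\{\id_x\}\longrightarrow\Grid(L_x)\longrightarrow\Grid(\cD_{x/}).
\]
All morphisms of $L_x$ lie in $L$, so $\Grid(L_x)_{m,n}=N_mL_x$. For fixed $n$, the first map is thus the inclusion of an initial object. For fixed $m$, the target of the second map is the category of $L$-strings $y_0\to\dots\to y_m$ under $x$ and termwise $R$-maps. The second map includes the strings that lie in $L_x$, and it has a right adjoint given by factoring each $x\to y_r$.

Left adjoints are left orthogonal to left fibrations. Hence both maps are left orthogonal to every $Z\to\Grid(\cD)$ as above. This says that evaluation at $\id_x$ identifies maps $\Map(x,\pi(-))\to M$ with $M(x)$, as required.
\end{proof}

\subsection{The formula}

Put $T=\Span(C,I)$. Consider the sub-$2$-categories $\bT=\SPAN(C,I)_I$ and $\bS^P=\SPAN(C,E)^P$ of $\bS$.

\begin{proposition}\label{prop:coend}
Composition in $\bS$ induces an equivalence, natural in $b\in S$,
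\[
\int^{c\in T}\bT(a,c)\times\bS^P(c,b)\xrightarrow{\ \sim\ }\bS(a,b).
\]
\end{proposition}
\begin{proof}
Every category $\cD$ is naturally the coend $\int^nN_n\cD\times[n]$. So the source is $|W|$, where
\[
W_{m,n}=\int^{c\in T}N_n\bT(a,c)\times N_m\bS^P(c,b).
\]
Whiskering preserves backward and forward $2$-morphisms, so our functor is induced by a map $W\to\Grid(\bS(a,b))$. By Lemma~\ref{lem:grid}(2), it suffices to show that this map is an equivalence in each bidegree.

A point of $N_n\bT(a,c)$ is a string $k_0\to\dots\to k_n$ in $I$ together with a span $a\leftarrow k_n\to c$ whose right leg is in $I$. Let $X_n(c)$ be the subspace where $k_n\to c$ is an equivalence. This is a subfunctor on $C^{\op}\subset T$. By Setup~\ref{setup}(a), the forward morphisms form a reflective, hence cofinal, subgroupoid of $C^{\op}\times_TT_{/c}$. So the left Kan extension of $X_n$ to $T$ is
\[
c\mapsto\colim_{(u\to c)\in(I_{/c})^\simeq}X_n(u).
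\]
Its canonical map to $N_n\bT(a,c)$ is an equivalence, since $X_n(u)$ is the fibre over $u\to c$ of the map $N_n\bT(a,c)\to(I_{/c})^\simeq$ that records $k_n\to c$.

Similarly, a point of $N_m\bS^P(c,b)$ is a string $l_0\leftarrow\dots\leftarrow l_m$ in $P$ together with a span $c\leftarrow l_0\to b$ whose right leg is in $E$. Let $Y_m(c)$ be the subspace where $l_0\to c$ is an equivalence. Recording $l_0\to c$ shows that $N_m\bS^P(-,b)$, as a functor on $C$, is the left Kan extension of $Y_m$ along $C^\simeq\to C$.

Pairing with a left Kan extension in a coend is the same as restricting the other factor. Using this twice, we get
\[
W_{m,n}\simeq\int^{c\in C^{\op}}X_n(c)\times N_m\bS^P(c,b)\simeq\colim_{c\in C^\simeq}X_n(c)\times Y_m(c).
\]
A point of the last space is an object $a\leftarrow c\to b$ of $\bS(a,b)$ together with an $I$-string $k_\bullet$ with $k_n=c$ and a $P$-string $l_\bullet$ with $l_0=c$. Composition sends it to the grid $(r,s)\mapsto l_r\times_ck_s$, whose sides $r=0$ and $s=n$ are the two given strings. By Lemma~\ref{lem:grid}(1), this map is an equivalence.
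\end{proof}

\begin{corollary}\label{cor:separate}
If Theorem~\ref{thm:C} holds for $(C,I,\eq,I)$ and for $(C,E,P,\eq)$, then it holds for $(C,E,P,I)$.
\end{corollary}
\begin{proof}
For a $(P,I)$-adjointed functor $G$, Proposition~\ref{prop:coend} and the two hypotheses give
\[
\Nat_S(h_a,G)\simeq\Nat_T\bigl(\bT(a,-),\ c\mapsto\Nat_S(\bS^P(c,-),G)\bigr)\simeq\Nat_T(\bT(a,-),G|_T)\simeq G(a).
\]
The composite is evaluation at $\id_a\circ\id_a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}.}\label{sec:C}

In this section, we recall three facts about relative Kan extensions and use them to pass from $I_{n-1}$ to $I_n$ (Proposition~\ref{prop:step}). We then assemble the induction.

\subsection{Relative Kan extensions}

Let $q\colon\cG\to B$ be a cartesian fibration, $\cH$ a category over $B$, and $\cA\subset\cH$ a full subcategory. For $k\in\cH$ put $\cA_{/k}=\cA\times_{\cH}\cH_{/k}$. A functor $\cH\to\cG$ over $B$ is \emph{Kan extended from $\cA$} if it sends each cone $(\cA_{/k})^\triangleright\to\cH$ to a $q$-colimit cone. Such functors span a full subcategory $\Kan_{\cA}(\cH)\subset\Fun_{/B}(\cH,\cG)$.
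\begin{enumerate}
\item[(K1)] The property of being a $q$-colimit cone is unchanged by restriction along a cofinal functor. A $q$-colimit cone on a single object is a $q$-cocartesian edge \cite[Proposition 4.3.1.7, Example 4.3.1.4]{HTT}.
\item[(K2)] A functor that is Kan extended from $\cA$ is Kan extended from every full subcategory containing $\cA$ \cite[Proposition 4.3.2.8]{HTT}.
\item[(K3)] Restriction $\Kan_{\cA}(\cH)\to\Fun_{/B}(\cA,\cG)$ is fully faithful. Its image consists of the functors for which each diagram $\cA_{/k}\to\cG$ has a $q$-colimit lying over the cone $(\cA_{/k})^\triangleright\to B$ \cite[Proposition 4.3.2.15]{HTT}.
\end{enumerate}
We also use the usual test for cocartesian edges in a cartesian fibration. An edge $z\to z'$ over $g$, that is, a morphism $z\to g^*z'$, is cocartesian if and only if
\begin{equation}\label{eq:cocart}
\Map(z',y)\to\Map(z,g^*y)
\end{equation}
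is an equivalence for every $y$ in the fibre containing $z'$. Here both mapping spaces are taken in fibres.

\subsection{Raising the truncation level}

\begin{proposition}\label{prop:step}
Suppose that $I=I_n$ for some $n\geq-1$, and put $J=I_{n-1}$. If Theorem~\ref{thm:C} holds for $(C,I,\eq,J)$, then it holds for $(C,I,\eq,I)$.
\end{proposition}

We keep the hypotheses of the proposition throughout this subsection. Fix $a\in C$ and an $I$-left adjointed functor $G\colon T=\Span(C,I)\to\Cat$. Consider the functors
\[
h'=\SPAN(C,I)_J(a,-)\ \subset\ h=\SPAN(C,I)_I(a,-)
\]
on $T$. Let $\cH'\subset\cH$ and $q\colon\cG\to B$ be the \emph{cartesian} unstraightenings of $h'$, $h$ and $G$ over $B=T^{\op}$.

An object of $\cH$ over $b$ is a span $a\leftarrow k\to b$ with right leg in $I$. A morphism from $a\leftarrow l\to b'$ to $a\leftarrow k\to b$ consists of
\begin{equation}\label{eq:morphism}
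\sigma=(b\xleftarrow{f}c\xrightarrow{e}b')\ \text{ in }T
\qquad\text{and}\qquad
l\to\sigma k=k\times_bc\ \text{ in }h(b').
\end{equation}
It lies in $\cH'$ when $l\to k\times_bc$ lies in $J$. Thus $\cH'$ and $\cH$ have the same objects and the same cartesian edges.

Let $\cA\subset\cH$ be the full subcategory of spans whose right leg lies in $J$. Lemma~\ref{lem:cancel}, applied to $l\to k\times_bc\to b'$, shows that
\begin{equation}\label{eq:key}
\text{every morphism of $\cH$ with source in $\cA$ lies in $\cH'$.}
\end{equation}
So $\cA$ is also full in $\cH'$, and the cones $(\cA_{/k})^\triangleright$ are the same whether formed in $\cH'$ or in $\cH$.

The backward morphisms form a wide subcategory $C\subset B$. We denote pullback to it by a subscript $C$. The next lemma allows us to ignore forward morphisms when we compute Kan extensions from $\cA$.

\begin{lemma}\label{lem:cofinal}
For every $k\in\cH$, the inclusion $(\cA_C)_{/k}\to\cA_{/k}$ is cofinal.
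\end{lemma}
\begin{proof}
Let $k$ lie over $b$. By Setup~\ref{setup}(a), $C_{/b}$ is a full reflective subcategory of $B_{/b}$. The reflection of $\sigma=e_!f^*$ is $f^*$, and the unit $\sigma\to f^*$ is given by $e_!$. The preimage of $C_{/b}$ in $\cA_{/k}$ is $(\cA_C)_{/k}$. We show that this preimage is reflective too.

The functor $\cH_{/k}\to B_{/b}$ is a cartesian fibration with fibre $h(b')_{/\sigma k}$ over $\sigma$. Its transport along the unit is
\[
e_!\colon h(c)_{/f^*k}\to h(b')_{/\sigma k}.
\]
This is an equivalence, as both sides are the category $I_{/k\times_bc}$. By \eqref{eq:cocart}, cartesian lifts of the unit are therefore also cocartesian.

Given an object $l\to k$ of $\cA_{/k}$ as in \eqref{eq:morphism}, put $l_c=(a\leftarrow l\to c)$. It lies in $\cA$ by Lemma~\ref{lem:cancel} applied to $l\to c\to b'$. Since $l=e_!l_c$, we get a factorization $l\to l_c\to k$ whose first map is a cartesian, hence cocartesian, lift of the unit. Consequently every map over $k$ from $l$ to an object of $(\cA_C)_{/k}$ factors uniquely through $l_c$. The inclusion thus has a left adjoint, and so it is cofinal.
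\end{proof}

A natural transformation $\phi\colon h'\to G$ is the same as a functor $\cH'\to\cG$ over $B$ that preserves cartesian edges.

\begin{lemma}\label{lem:kan}
Every natural transformation $\phi\colon h'\to G$ is Kan extended from $\cA$.
\end{lemma}
\begin{proof}
Let $\cA^\circ\subset\cA_C$ be the full subcategory of spans whose right leg is an equivalence. For an object $k=(a\leftarrow k\xrightarrow{g}b)$ of $\cH'$, put $k^\circ=(a\leftarrow k=k)\in\cA^\circ$, so that $k=g_!k^\circ$. The diagonal $k^\circ\to g^*k=k\times_bk$ defines an edge
\[
\delta_k\colon k^\circ\to k
\]
of $\cH'_C$ over $g$.

\emph{The edge $\delta_k$ is terminal among the morphisms of $\cH'_C$ from $\cA^\circ$ to $k$.} By \eqref{eq:key}, a morphism from $a\leftarrow d=d$ to $k$ consists of a map $d\to b$ and a section of $k\times_bd\to d$ compatible with the maps to $a$. This is just a map $d\to k$ in $C_{/a}$. Morphisms to $k^\circ$ have the same description, and composition with $\delta_k$ is the identity in these terms.

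\emph{The edge $\phi(\delta_k)$ is $q$-cocartesian.} By the hypothesis on $(C,I,\eq,J)$ and Proposition~\ref{prop:recognition}, $G$ extends to a $2$-functor on $\SPAN(C,I)_J$, and $\phi$ extends to a transformation of $2$-functors. Since $\Delta_g\in J$, this $2$-category contains the $2$-morphism $\eta_g$, and $\phi$ commutes with its action. By Lemma~\ref{lem:adjointed}(2), the diagonal $k^\circ\to g^*g_!k^\circ$ is the component of $\eta_g$ at $k^\circ$. Hence, by Lemma~\ref{lem:adjointed}(1), the equivalence $\phi(k)\simeq g_!\phi(k^\circ)$ identifies $\phi(\delta_k)$ with the map
\[
\eta_g\colon\phi(k^\circ)\to g^*g_!\phi(k^\circ)
\]
for the functor $G$. This is the unit of an adjunction, because $G$ is $I$-left adjointed. So the test \eqref{eq:cocart} is satisfied.

By these two facts and (K1), the restriction of $\phi$ to $\cH'_C$ is Kan extended from $\cA^\circ$. By (K2), it is Kan extended from $\cA_C$. By Lemma~\ref{lem:cofinal} and (K1), $\phi$ is Kan extended from $\cA$.
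\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By \eqref{eq:key} and (K3), restriction identifies $\Kan_{\cA}(\cH)$ and $\Kan_{\cA}(\cH')$ with the same full subcategory of $\Fun_{/B}(\cA,\cG)$. Hence restriction is an equivalence
\[
\Kan_{\cA}(\cH)\xrightarrow{\ \sim\ }\Kan_{\cA}(\cH').
\]
A functor $\cH\to\cG$ over $B$ is Kan extended from $\cA$ if and only if its restriction to $\cH'$ is. Likewise, it preserves cartesian edges if and only if its restriction does. By Lemma~\ref{lem:kan}, $\Nat(h',G)$ is a full subcategory of the right-hand side, and by these two remarks its preimage is exactly $\Nat(h,G)$. Thus
\[
\Nat(h,G)\simeq\Nat(h',G)\simeq G(a),
\]
where the second equivalence is the hypothesis.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $(C,E,\eq,\eq)$ the theorem is the Yoneda lemma. So Corollary~\ref{cor:separate} with $P=\eq$ lets us enlarge $E$: the theorem for $(C,I,\eq,I)$ implies the theorem for every span quadruple $(C,E,\eq,I)$.

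Start from $I_{-2}=\eq$ and alternate this remark with Proposition~\ref{prop:step}:
\[
(C,I_{n-1},\eq,I_{n-1})\ \Longrightarrow\ (C,I_n,\eq,I_{n-1})\ \Longrightarrow\ (C,I_n,\eq,I_n).
\]
Enlarging once more, we obtain the theorem for $(C,E,\eq,I_n)$ for all $n$.

Every morphism of $I$ is truncated, so $\SPAN(C,E)_I(a,-)$ is the sequential colimit of its subfunctors $\SPAN(C,E)_{I_n}(a,-)$. Applying $\Nat(-,G)$ gives the theorem for every span quadruple of the form $(C,E,\eq,I)$.

Passing to opposite categories pointwise exchanges $P$-right adjointed functors $S\to\Cat$ with $P$-left adjointed ones. By Setup~\ref{setup}(d), it also exchanges $\SPAN(C,E)^P(a,-)$ with $\SPAN(C,E)_P(a,-)$. So the theorem holds for $(C,E,P,\eq)$. Corollary~\ref{cor:separate} now gives the general case.
\end{proof}

\section{Proofs of the main theorems.}\label{sec:main}

In this section, we deduce the remaining statements of the introduction. The arguments are formal.

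\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Theorem~\ref{thm:C} with Proposition~\ref{prop:recognition}.
\end{proof}

\subsection{Lax symmetric monoidal functors}

Put $O=\Span(\mathrm{Fin})$. A symmetric monoidal $2$-category $\bX$ is a product-preserving functor $x\mapsto\bX^x$ from $O$ to $2$-categories. Let $\bX^\otimes\to O$ be its cocartesian unstraightening. The lax symmetric monoidal functors $\bX\to\bK$ form the full subcategory of $\Fun_{/O}(\bX^\otimes,\bK^\otimes)$ on the functors that preserve cocartesian lifts of backward morphisms. When $C$ has finite products, they make $j\colon S\to\bS$ symmetric monoidal.

We use the description of the unstraightening as a weighted colimit, which is natural in $\bX$:
\begin{equation}\label{eq:unst}
\bX^\otimes\simeq\int^{x\in O}\bX^x\times O_{x/}=\colim_{x\to y}\ \bX^x\times O_{y/}.
\end{equation}
The colimit runs over the twisted arrow category. On $\bX^x\times\{y\to z\}$ the structure map is the transport $\bX^x\to\bX^z$ followed by the inclusion of the fibre. For diagrams of categories, \eqref{eq:unst} is \cite[Theorem 1.1]{GHN}. For diagrams of $2$-categories it follows levelwise. Namely, send a $2$-category to the simplicial category which in degree $n$ has the same objects and has mapping spaces $N_n\bX(a,b)$. This functor is fully faithful, and products and unstraightening over the category $O$ are computed degreewise.

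Call a $2$-functor $u\colon\bX\to\bX'$ \emph{epic} if $u^*\colon\FUN(\bX',\bL)\to\FUN(\bX,\bL)$ is fully faithful for every $\bL$. Say that a $2$-functor $F$ on $\bX$ \emph{extends} if it lies in the image of $u^*$. Epic functors are closed under composition, and they have two further closure properties.
\begin{enumerate}
\item[(i)] If $u$ is epic, then so is $u\times\id_{\mathbb{Y}}$ for every $\mathbb{Y}$. A functor $F$ on $\bX\times\mathbb{Y}$ extends if and only if each $F(-,y)$ does. To see this, apply $\FUN(\mathbb{Y},-)$ to $u^*$.
\item[(ii)] A colimit of epic functors is epic. A functor on its source extends if and only if its restriction to each term does. This is because a limit of fully faithful functors is fully faithful, with essential image detected termwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, $j$ is epic. By (i), so is each power $j^x$. By \eqref{eq:unst}, (i) and (ii), the functor $j^\otimes\colon S^\otimes\to\bS^\otimes$ is epic, and $F\colon S^\otimes\to\bL$ extends if and only if each composite $S^x\to S^z\to\bL$ extends along $j^x$. Since $j$ commutes with transport, this holds as soon as each $F|_{S^z}$ extends along $j^z$.

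Apply this with $\bL=\bK^\otimes$ and with $\bL=O$, and pass to the fibres over the projections to $O$. We find that
\[
\Fun_{/O}(\bS^\otimes,\bK^\otimes)\to\Fun_{/O}(S^\otimes,\bK^\otimes)
\]
is fully faithful, and that its image contains every $F$ that extends on each fibre. The cocartesian edges of $\bS^\otimes$ are those of $S^\otimes$. So a functor on $\bS^\otimes$ is lax symmetric monoidal if and only if its restriction is.

If $F$ is lax symmetric monoidal with underlying functor $F_1$, its restriction to the fibre over $z$ is the power $F_1^z\colon S^z\to\bK^z$. When $F_1$ is adjointed, all these powers extend by Theorem~\ref{thm:A}, and hence so does $F$. Conversely, if $F$ extends, then $F_1$ is adjointed by Lemma~\ref{lem:adjointed}.
\end{proof}

The proof uses only that $j$ is symmetric monoidal. It therefore also covers the non-cartesian monoidal structures considered in \cite[\S6.2]{CKN}.

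\subsection{Mann's conjecture}

\begin{corollary}[{\cite{CKN}}]\label{cor:Mann}
Let $D\colon\Span(C,E)\to\Cat$ be a $3$-functor formalism, with $D$-proper morphisms $P$ and $D$-\'etale morphisms $I$. The space of lax symmetric monoidal $2$-functors $\SPAN(C,E)^P_I\to\CAT$ extending $D$ is contractible.
\end{corollary}
\begin{proof}
By Heyer--Mann \cite[\S4.6]{HM}, the classes $P$ and $I$ are wide subcategories of truncated morphisms that are stable under base change and left cancellable. So $(C,E,P,I)$ is a span quadruple. The functor $D$ is $(P,I)$-adjointed by the choice of the two classes, and Theorem~\ref{thm:B} applies.
\end{proof}

\end{document}
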